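\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\BC}{\mathrm{BC}}
\newcommand{\Hir}{\mathrm{Hir}}
\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\Sat}{\mathrm{Sat}}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\disc}{disc}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
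\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\calo}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fc}{\mathfrak c}
\newcommand{\bfun}{\mathbf 1}
\newcommand{\bs}{\backslash}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varpi}
\newcommand{\tp}{{}^t}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}

\begin{document}

\title[The relative fundamental lemma for all test functions]{Stable and mirabolic orbital integrals:\\ the relative fundamental lemma for all test functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/F$ be a quadratic extension of $p$-adic fields. The relative fundamental lemma of Leslie, Xiao and Zhang computes the stable orbital integrals of a pair of functions on Hermitian matrices as mirabolic orbital integrals on $\GL_n(F)$, provided that the functions are spherical, $E/F$ is unramified and $p$ is odd. We remove all three hypotheses. We give an explicit formula valid for arbitrary test functions, and we prove that two test functions have matching orbital integrals if and only if their tempered relative characters agree up to an explicit root number.
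\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In \cite{Hir} Hironaka determined the spherical functions on the space of non-degenerate Hermitian matrices for an unramified quadratic extension $E/F$ of $p$-adic fields. Her work identifies the $\GL_n(\calo_E)$-invariant test functions on this space with the spherical Hecke algebra of $\GL_n(F)$. Offen \cite{Off} showed that this identification matches Kloosterman integrals. Leslie, Xiao and Zhang \cite{LXZ} proved that it also matches stable orbital integrals on pairs of Hermitian matrices with mirabolic orbital integrals on $\GL_n(F)$. From this one identity they derived three fundamental lemmas for unitary Friedberg--Jacquet periods.

Their identity requires spherical test functions, an unramified extension and odd $p$. In this paper we remove all three hypotheses.

\subsection{The relative fundamental lemma}
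Let $F$ be a finite extension of $\mathbb Q_p$, let $E/F$ be any quadratic field extension, and let $\eta$ be its quadratic character. Put $G=\GL_n(E)$ and $G'=\GL_n(F)$, and let $F_n$ be the space of row vectors. We write $\cS$ for $C_c^\infty$, and $|g|$, $\eta(g)$ for $|\det g|$, $\eta(\det g)$ when $\det g\in F^\times$. Haar measures are fixed in \S\ref{ss:measures}.

Let $X$ be the space of invertible Hermitian matrices of size $n$. The group $G$ acts by $x\cdot g=g^*xg$, where $g^*=\tp\bar g$, and $(g\phi)(x)=\phi(x\cdot g)$. For $\phi,\phi'\in\cS(X)$ we put
\[
(\phi\otimes\phi')(x,y)=\phi(x)\phi'(y^{-1}).
\]
The coordinates used in \cite{LXZ} are $(x_1,x_2)=(x,y^{-1})$.

Let $c\in F[t]$ be monic and separable of degree $n$, with $c(0)\ne0$. Put $F_c=F[t]/(c)$ and $\eta_c=\eta\circ\Nm_{F_c/F}$, and let $r(c)$ be the number of field factors of $F_c$ on which $\eta_c$ is ramified. The stable orbital integral of $\varphi\in\cS(X\times X)$ is
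\[
\SO(\varphi,c)=\sum_{(x,y)}\int_{G_{x,y}\bs G}\varphi(x\cdot g,y\cdot g)\,dg .
\]
The sum is over the $G$-orbits on which $y^{-1}x$ has characteristic polynomial $c$, and the maximal compact subgroup of the stabilizer $G_{x,y}$ has volume one. The mirabolic orbital integral of $f\in\cS(G'\times F_n)$ is
\[
\Orb(f,c)=\frac{\eta(\ga)^n\omega(\ga,w)}{L(s,\eta_c)}\int_{G'}f(g^{-1}\ga g,wg)\,\eta(g)|g|^s\,dg\ \bigg|_{s=0}.
\]
Here $\ga\in G'$ has characteristic polynomial $c$, the vector $w$ is cyclic for $\ga$, and $\omega(\ga,w)$ is the value of $\eta$ on the determinant with rows $w,w\ga,\dots,w\ga^{n-1}$. As in \cite[\S6]{LXZ}, we call $f$ a \emph{transfer} of $\varphi$ if
\[
\SO(\varphi,c)=2^{r(c)}\Orb(f,c)\qquad\text{for all }c.
\]
The theorem of Leslie--Xiao--Zhang \cite[Theorem 1.8]{LXZ} concerns unramified $E/F$, odd $p$ and $\GL_n(\calo_E)$-invariant $\phi,\phi'$. It states that, for the unramified normalization of measures, $(\Hir(\phi)*\Hir(\phi'))\otimes\bfun_{\calo_{F,n}}$ is a transfer of $\phi\otimes\phi'$. The Hironaka transform $\Hir$ is recalled in \eqref{eq:hir}.

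\subsection{Main results}
Fix a non-trivial character $\psi$ of $F$. Let $N\subset P\subset G$ and $N'\subset P'\subset G'$ be the upper unipotent and the mirabolic subgroups; the latter are the stabilizers of $e_n=(0,\dots,0,1)$. Let $\theta$ denote the standard generic characters of $N'$ and $N$ defined by $\psi$ and $\psi\circ\Tr_{E/F}$. Let $w_n$ be the antidiagonal permutation matrix, and put $g^\dagger=w_n(g^*)^{-1}$.

Let $\pi$ be an irreducible tempered representation of $G'$. We realize it in its $\theta$-Whittaker model, with the inner product $\langle W,W'\rangle=\int_{N'\bs P'}W\ov{W'}$. Feigon, Lapid and Offen \cite{FLO} attach to $\pi$ a $G$-equivariant map $\phi\mapsto W^\pi_\phi$ from $\cS(X)$ to the Whittaker model of the base change $\BC(\pi)^\vee$; see Theorem \ref{Thm:FLO}. This map takes over the role of Hironaka's transform. The two relative characters of $\pi$ are
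\begin{align*}
J_\pi(\phi\otimes\phi')&=\int_{N\bs P}W^\pi_\phi(g)\,W^\pi_{\phi'}(g^\dagger)\,dg,\\
I_\pi(h\otimes\Psi)&=\sum_W\int_{N'\bs G'}(\pi(\tp h)W)(g)\,\ov{W(g)}\,\wh\Psi(e_ng)\,\eta(g)|g|\,dg .
\end{align*}
Here $W$ runs over an orthonormal basis, $\tp h(\ga)=h(\tp\ga)$, and $\wh\Psi(w)=\int_{F_n}\Psi(w')\psi(w'\,\tp w)\,dw'$. Set
\[
\ep=\epsilon(\tfrac12,\eta,\psi),\qquad \ep_n=\ep^{\,n(3-n)/2}.
\]

Fix a function $W^\circ\in\mathrm{ind}_{N'}^{P'}\theta$ (compact induction) of norm one, supported in the kernel of $\eta\circ\det$. Let $W^\circ_\pi$ be the unique Whittaker function of $\pi$ that restricts to $W^\circ$. With $d\pi$ the Plancherel measure of $G'$, define
\begin{align*}
\Hir(\phi,\phi')(\ga)&=\ep_n\int J_\pi(\phi\otimes\phi')\,\langle\pi(\tp\ga^{-1})W^\circ_\pi,W^\circ_\pi\rangle\,d\pi,\\
\Psi_j(w)&=\psi(-w\,\tp e_n)\,\bfun_{\vp^{-j}\calo_{F,n}}(w),
\end{align*}
where $\vp$ is a uniformizer of $F$. Our first result is the relative fundamental lemma with no hypothesis on $\phi$, $\phi'$, $E/F$ or $p$.

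\begin{Thm}\label{Thm:formula}
Let $\phi,\phi'\in\cS(X)$. Then $\Hir(\phi,\phi')$ lies in the Harish-Chandra Schwartz space $\cC(G')$. For all sufficiently large $j$, the identity
\[
\SO(\phi\otimes\phi',c)=2^{r(c)}\Orb\big(\Hir(\phi,\phi')\otimes\Psi_j,\,c\big)
\]
holds for every $c$.
\end{Thm}

On $\cC(G')\otimes\cS(F_n)$, the mirabolic orbital integral means the convergent integral \eqref{eq:orb}. Compactly supported transfers also exist, and our second result describes all of them.

\begin{Thm}\label{Thm:iff}
A function $f\in\cS(G'\times F_n)$ is a transfer of $\varphi\in\cS(X\times X)$ if and only if
\[
I_\pi(f)=\ep_n\,J_\pi(\varphi)
\]
for every irreducible tempered representation $\pi$ of $G'$.
\end{Thm}

We record two consequences. The first is a fundamental lemma for the whole Bernstein center $\mathfrak Z(G)$. Base change \cite{AC} gives a homomorphism $\mathfrak Z(G)\to\mathfrak Z(G')$, $z\mapsto z_F$, with $z_F(\pi)=z(\BC(\pi)^\vee)$.

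\begin{Cor}\label{Cor:center}
If $f$ is a transfer of $\phi\otimes\phi'$ and $z,z'\in\mathfrak Z(G)$, then $(zz')_F*f$ is a transfer of $z\phi\otimes z'\phi'$. The convolution is taken in the variable of $G'$.
\end{Cor}

The second is the theorem of Leslie--Xiao--Zhang itself, now including $p=2$.

\begin{Cor}\label{Cor:spherical}
Let $E/F$ be unramified, of any residue characteristic, and rescale the measures so that $\GL_n(\calo_E)$ and $\GL_n(\calo_F)$ have volume one. For all $\GL_n(\calo_E)$-invariant $\phi,\phi'\in\cS(X)$ and all $c$,
\[
\SO(\phi\otimes\phi',c)=\Orb\big((\Hir(\phi)*\Hir(\phi'))\otimes\bfun_{\calo_{F,n}},\,c\big).
\]
\end{Cor}

\begin{Rem}
We do not treat archimedean fields or fields of positive characteristic.
\end{Rem}

\subsection{Earlier work and the method}
The existence of some transfer is due to Xiao \cite{XiaoThesis}; see \cite[\S6]{LXZ}. Up to normalization, $I_\pi$ and $J_\pi$ are the relative characters of \cite[\S10]{LXZ}. A global argument in \cite[\S11]{LXZ} shows that they are proportional on matching functions when $\pi$ is a local component of a suitable cuspidal representation. For a field extension, the constant is determined there only for unramified data.

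Granting the results that we quote, our argument is local. Its main step, Proposition \ref{Prop:KK}, says that functions which match in the sense of Jacquet--Rallis have matching double Kloosterman integrals, and that the signs which appear are exactly the Jacquet--Ye transfer factors. This produces, for every $\varphi$, one function $f$ that matches $\varphi$ both geometrically and spectrally. We then show that on the linear side the orbital integrals and the tempered relative characters determine each other.

Several ideas are borrowed. Extracting the mirabolic comparison from the Jacquet--Rallis transfer is Xiao's idea \cite{XiaoEnd,XiaoThesis}. The link between that transfer, Rankin--Selberg integrals and unitary periods was found by Leslie \cite{Les}, through a global trace formula. The inductive use of partial Fourier transforms on Kloosterman integrals goes back to Jacquet \cite{Jac}. The homogeneity argument of \S\ref{s:density} is of the kind used in \cite{AGRS}, and the use of derivatives in \S\ref{s:expansion} follows \cite{JPSS}.

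\subsection{The organization of the paper}
Conventions are fixed in \S\ref{s:prelim}. Part 1 is geometric. It relates the Jacquet--Rallis transfer to the mirabolic comparison (\S\ref{s:JR}) and to Kloosterman integrals (\S\ref{s:Kl}), and proves a density theorem (\S\ref{s:density}). In Part 2 we compare relative characters (\S\ref{s:char}), expand mirabolic orbital integrals spectrally (\S\ref{s:expansion}), prove the two theorems (\S\ref{s:proof}) and treat the spherical case (\S\ref{s:spherical}).

\section{Preliminaries}\label{s:prelim}

\subsection{Local fields and measure conventions}\label{ss:measures}
Let $q$ be the order of the residue field of $F$. For an \'etale $F$-algebra $B$, put $\psi_B=\psi\circ\Tr_{B/F}$ and $|b|_B=|\Nm_{B/F}b|$. Let $db$ be self-dual for $\psi_B$, and let $d^\times b=db/|b|_B$. On $\GL_n(B)$ we use $|g|_B^{-n}\prod dg_{ij}$, where $|g|_B=|\det g|_B$. Vector spaces and unipotent groups carry product measures, and $N\bs P=N_{n-1}\bs\GL_{n-1}$ carries the quotient measure. For $\GL_n(B)$ we then have
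\begin{equation}\label{eq:unfold}
\int_{N\bs \GL_n(B)}\Xi(g)\Psi(e_ng)|g|_B\,dg=\int_{B_n}\Psi(v)\int_{N\bs P}\Xi(hg_v)\,dh\,dv,\qquad e_ng_v=v .
\end{equation}
If $\Xi$ is the product of Whittaker functions, for opposite characters, of a tempered representation and of its contragredient, then the inner integral does not depend on $v$ \cite{Ber}.

The number $\ep$ is the Weil index of $z\mapsto\psi(z\bar z)$ on $E$, and $\ep^2=\eta(-1)$. Diagonalizing $x\in X$ gives the identity of distributions
\begin{equation}\label{eq:gauss}
\int_{E_n}\psi(vxv^*)\psi_E(vv'^*)\,dv=\ep^n\eta(x)|x|^{-1}\psi(-v'x^{-1}v'^*).
\end{equation}
Likewise $\epsilon(\frac12,\eta_c,\psi_{F_c})$ is the Weil index of the Hermitian form $\Tr_{F_c/F}(\ell\bar\ell)$ on $E\otimes F_c$. This form has determinant $\disc c$, so
\begin{equation}\label{eq:root}
\epsilon(\tfrac12,\eta_c,\psi_{F_c})=\ep^n\eta(\disc c).
\end{equation}

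\subsection{Uniform set-up}
Let $A$ be $E$ or $F\times F$, with its non-trivial involution. In statements that apply to both algebras, $G$, $N$, $P$ and $X$ denote the objects attached to $\GL_n(A)$, and $\theta(u)=\psi_A(\sum u_{i,i+1})$. We write $H\supset X$ for the space of all Hermitian matrices.

In the split case $A=F\times F$, the first projection identifies $H$ with $\fg=M_n(F)$ and $X$ with $G'$. We have $G=G'\times G'$ and
\[
(g_1,g_2)^*=(\tp g_2,\tp g_1),\qquad x\cdot(g_1,g_2)=\tp g_2\,x\,g_1 .
\]
Define a character $\chi$ of $G$ by $\chi=1$ if $A=E$, and by $\chi(g_1,g_2)=\eta(g_1)$ in the split case.

\subsection{Contractions}\label{ss:contract}
We use Frobenius descent \cite[\S1]{Ber} in the following form. Let $G_0\subset G_1$ be unimodular $p$-adic groups, $\chi_1$ a character of $G_1$, and $S$ a right $G_0$-space. Let $\Phi\in\cS(S\times^{G_0}G_1)$. Choose $\kappa\in\cS(G_1)$ such that $\int_{G_0}\kappa(hg)\,dh=1$ whenever $Sg$ meets the support of $\Phi$. The \emph{contraction} of $\Phi$ to $S$ is
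\[
\Phi_S(s)=\int_{G_1}\Phi(sg)\chi_1(g)\kappa(g)\,dg .
\]
It lies in $\cS(S)$. The map $\Phi\mapsto\Phi_S$ induces an isomorphism of $\chi_1$-twisted coinvariants and preserves $\chi_1$-twisted orbital integrals.

\subsection{Kloosterman integrals and FLO functionals}
Let $a=\diag(a_1,\dots,a_n)$ with $a_i\in F^\times$. For either algebra $A$ and $\phi\in\cS(X)$, put
\[
\Kl(\phi,a)=\int_N\phi(a\cdot u)\theta(u)\,du,\qquad \tau(a)=\prod_{i}\eta(a_i)^i .
\]
The map $u\mapsto a\cdot u$ is proper. A function $\phi$ for $A=E$ and a function $h\in\cS(G')$ are \emph{Jacquet--Ye transfers} if $\Kl(\phi,a)=\tau(a)\Kl(h,a)$ for all $a$. The Bessel character of $\pi$ is
\[
B_\pi(h)=\sum_W(\pi(h)W)(w_n)\ov{W(1)} .
\]

\begin{Thm}[\cite{Jac}, \cite{FLO}]\label{Thm:FLO}
Jacquet--Ye transfers exist in both directions. For each irreducible tempered $\pi$ there is a unique $G$-equivariant linear map $\phi\mapsto W_\phi^\pi$ from $\cS(X)$ to the $\theta^{-1}$-Whittaker model of $\BC(\pi)^\vee$ such that $W^\pi_\phi(1)=B_\pi(h)$ whenever $\phi$ and $h$ are Jacquet--Ye transfers.
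\end{Thm}

We put $B_\pi(\phi)=W_\phi^\pi(1)$ when $A=E$. In the split case we put $W_h^\pi(g)=B_\pi(gh)$. Thus $W_\phi^\pi(g)=B_\pi(g\phi)$ for both algebras.

\part{Comparison of orbital integrals}

\section{The Jacquet--Rallis transfer}\label{s:JR}

\subsection{Orbital integrals}
Let $G$ act diagonally on
\[
\cY_n=H\times X\times A_n\ \supset\ Y_n=X\times X\times A_n .
\]
For $\xi=(x,y,v)$ put $\ga=y^{-1}x$. In the split case we write $v=(v_1,v_2)$, and we also denote by $\ga$ the first component of $\ga$. The \emph{invariants} of $\xi$ are the characteristic polynomial $c$ of $\ga$ and the moments $m_i=v\ga^iy^{-1}v^*\in F$.

We call $\xi$ \emph{regular} if $v,v\ga,\dots,v\ga^{n-1}$ is an $A$-basis; equivalently, $\det(m_{i+j})_{0\le i,j<n}\neq0$. Regular orbits are closed and have trivial stabilizers. For either algebra they correspond bijectively to the tuples $(c,m_0,\dots,m_{n-1})$ satisfying this inequality.

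Put $\omega(\xi)=1$ if $A=E$, and $\omega(\xi)=\omega(\ga,v_1)$ in the split case, with $\eta(0)=0$. Then $\omega(\xi g)=\chi(g)\omega(\xi)$. For $\Phi\in\cS(\cY_n)$ and regular $\xi$, the integral
\[
O(\Phi,\xi)=\int_G(\omega\Phi)(\xi g)\,dg
\]
is a locally constant function of the invariants of $\xi$. If $\Phi$ belongs to $A=E$ and $\Phi'$ to $A=F\times F$, we write $\Phi\leftrightarrow\Phi'$ when these functions agree.

Let $\wh\Phi$ be the Fourier transform in $x$, for the pairing $\psi(\Tr(y^{-1}xy^{-1}x'))$ and its self-dual measure. It commutes with $G$. The space $X$ is a finite union of open orbits. Contracting to a fixed $y$ in each of them gives the usual Lie algebra setting of Jacquet--Rallis, and the known results take the following form.

\begin{Thm}\label{Thm:JR}
\begin{enumerate}
\item Every $\Phi$ matches some $\Phi'$, and conversely.
\item There is a non-vanishing function $\nu(y)$, depending only on the orbit of $y$, such that $\Phi\leftrightarrow\Phi'$ implies $\nu\wh\Phi\leftrightarrow\wh{\Phi'}$.
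\item Suppose that $E/F$ is unramified, and put $K=\GL_n(\calo_A)$. For each $A$, take $\vol(K)^{-1}$ times the characteristic function of the set where $x,v$ are integral and $y\in K$. These two functions match.
\end{enumerate}
\end{Thm}

Parts (1) and (2) are due to W.~Zhang \cite{Zha}; see \cite[\S2.3]{XiaoEnd} for the dependence of $\nu$ on $y$. Part (3) is the Jacquet--Rallis fundamental lemma, proved for all $p$ in \cite{BP21}.

\subsection{Gaussian integrals}
Let $c$ be separable; here $c(0)=0$ is allowed. Let $T$ be the kernel of the norm $(A\otimes F_c)^\times\to F_c^\times$. We give $T$ the measure for which the quotient of $d^\times\ell$ on $(A\otimes F_c)^\times$ is the restriction of the measure $d^\times m$ of $F_c^\times$. If $y^{-1}x$ has characteristic polynomial $c$, then $\ell\mapsto\ell(\ga)$ identifies $T$ with the stabilizer of $(x,y)$.

Define $m(\xi)\in F_c$ by
\[
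v\,\delta(\ga)y^{-1}v^*=\Tr_{F_c/F}(\delta\, m(\xi))\qquad\text{for all }\delta\in F_c .
\]
The regular orbits over $c$ correspond to the elements $m\in F_c^\times$, and we write $O(\Phi;c,m)$ accordingly. For $\delta\in F_c$ put
\[
\cG(\Phi;c,\delta)=\sum_{(x,y)}\int_{T\bs G}\int_{A_n}(\omega\Phi)((x,y,v)g)\,\psi(v\,\delta(\ga)y^{-1}v^*)\,|y|^{-1}dv\,dg ,
\]
the sum being over the orbits of pairs with polynomial $c$. These orbits are closed, so the integral converges absolutely.

\begin{Lem}\label{Lem:gauss}
We have $\cG(\Phi;c,\delta)=\int_{F_c}O(\Phi;c,m)\psi_{F_c}(\delta m)\,dm$. Consequently $\Phi\leftrightarrow\Phi'$ if and only if $\cG(\Phi;c,\delta)=\cG(\Phi';c,\delta)$ for all separable $c$ and all $\delta\in F_c^\times$. The equality then holds for $\delta=0$ as well.
\end{Lem}

\begin{proof}
Fix $(x,y)$ and a vector $v_0$ with $(x,y,v_0)$ regular, of moment $m^0\in F_c^\times$. Write $v=v_0\ell(\ga)$ with $\ell\in A\otimes F_c$. The moment of $(x,y,v)$ is $m^0\ell\bar\ell$. The measure $|y|^{-1}dv$ is self-dual for $\psi_A(vy^{-1}v'^*)$, so it equals
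\[
|m^0|_{F_c}\,d\ell=|m^0\ell\bar\ell|_{F_c}\,d^\times\ell .
\]
Integrate first over $T$ and combine this with the integral over $T\bs G$. We obtain the stated integral, restricted to the coset of $m^0$ modulo norms. These cosets correspond bijectively to the orbits of pairs. The remaining claims follow from the injectivity of the Fourier transform on $L^1(F_c)$, continuity in $\delta$, and the density of separable polynomials.
\end{proof}

The Fourier transform in the vector variable is the $G$-equivariant operator
\[
\cF\Phi(x,y,v)=\int_{A_n}\Phi(x,y,v')\psi_A(vy^{-1}v'^*)|y|^{-1}dv' .
\]
Its compatibility with transfer is part of \cite{Zha}. We need the exact constant, so we give a proof.

\begin{Cor}\label{Cor:fourier}
If $\Phi\leftrightarrow\Phi'$, then $\ep^n\eta(y)\cF\Phi\leftrightarrow\cF\Phi'$.
\end{Cor}

\begin{proof}
Let $\delta\in F_c^\times$. Formula \eqref{eq:gauss} for the Hermitian matrix $\delta(\ga)y^{-1}$ gives
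\[
\cG(\eta(y)\cF\Phi;c,\delta)=\ep^n\eta_c(\delta)|\delta|_{F_c}^{-1}\,\cG(\Phi;c,-\delta^{-1}).
\]
In the split case the total phase is $v_1\delta(\ga)y^{-1}\,\tp v_2+v_1y^{-1}\,\tp v_2'+v_1'y^{-1}\,\tp v_2$. Fourier inversion in $v_2$ forces $v_1=-v_1'\delta(\ga)^{-1}$, and then $\omega(\ga,v_1)=\eta_c(-\delta)\omega(\ga,v_1')$. Hence
\[
\cG(\cF\Phi';c,\delta)=\eta(-1)^n\eta_c(\delta)|\delta|_{F_c}^{-1}\,\cG(\Phi';c,-\delta^{-1}).
\]
Since $\ep^{2n}=\eta(-1)^n$, Lemma \ref{Lem:gauss} applies.
\end{proof}

\subsection{Stable and mirabolic orbital integrals}
For $A=E$ and $A=F\times F$ respectively, put
\[
\Phi_!(x,y)=\int_{E_n}\Phi(x,y,v)\frac{dv}{|y|},\qquad
\Phi'_!(\ga,w)=\int_{G'}\int_{F_n}\Phi'(y\ga,y,(w,w'))\frac{dw'}{|y|}\,dy .
\]
These maps are onto $\cS(H\times X)$ and $\cS(\fg\times F_n)$. They commute with multiplication by locally constant functions of $c$, and with the Fourier transform in $x$, respectively $\ga$. For $\varphi\in\cS(H\times X)$, $f\in\cS(\fg\times F_n)$ and separable $c$, put
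\begin{align*}
\Av(\varphi,c)&=\sum_{(x,y)}\int_{T\bs G}\varphi((x,y)g)\,dg,\\
\Av(f,c)&=\int_{F_c^\times\bs G'}\int_{F_n}(\omega f)(g^{-1}\ga g,w)\,dw\,dg .
\end{align*}
The substitution $v\mapsto vg^{-1}$ shows that $\cG(\Phi;c,0)=\Av(\Phi_!,c)$ for both algebras; in the split case one integrates over $g_2$ first. Therefore
\begin{equation}\label{eq:av}
\Phi\leftrightarrow\Phi'\quad\Longrightarrow\quad\Av(\Phi_!,c)=\Av(\Phi'_!,c).
\end{equation}

For $f=h\otimes\Psi$, the inner integral in $\Av(f,c)$ is at most $|h(g^{-1}\ga g)|\,\|\Psi\|_{L^1}$ in absolute value. Regular semisimple orbital integrals converge absolutely on $\cC(G')$ \cite{Clo}. So if $c(0)\neq0$, the integral $\Av(\cdot,c)$ converges on $\cC(G')\otimes\cS(F_n)$.

For $\ga$ with polynomial $c$ and a cyclic vector $w_0$, put
\[
\zeta_\ga(\Psi)=\frac{\omega(\ga,w_0)}{L(s,\eta_c)}\int_{F_c^\times}\Psi(w_0\ell(\ga))\eta_c(\ell)|\ell|_{F_c}^s\,d^\times\ell\ \bigg|_{s=0}.
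\]
This is independent of $w_0$. Integrating first over the centralizer of $\ga$ gives
\begin{equation}\label{eq:orb}
\Orb(h\otimes\Psi,c)=\eta(\ga)^n\int_{F_c^\times\bs G'}h(g^{-1}\ga g)\,\zeta_{g^{-1}\ga g}(\Psi)\,dg .
\end{equation}
Define a linear bijection $f\mapsto f^\flat$ by $(h\otimes\Psi)^\flat=\tp h\otimes\wh\Psi$.

\begin{Lem}\label{Lem:normalize}
Let $c(0)\ne0$ and put $\Lambda(c)=|\epsilon(0,\eta_c,\psi_{F_c})|\,L(1,\eta_c)$. The integral \eqref{eq:orb} converges for $h\in\cC(G')$. For $\varphi\in\cS(X\times X)$ and $f\in\cC(G')\otimes\cS(F_n)$ we have
\[
\Av(\varphi,c)=2^{-r(c)}\Lambda(c)\,\SO(\varphi,c),\qquad
\Av(f^\flat,c)=\ep^n\eta(\ga)^n\Lambda(c)\Orb(f,c).
\]
\end{Lem}

\begin{proof}
For the first identity we must show that the maximal compact subgroup of $T$ has volume $2^{r(c)}/\Lambda(c)$. We may assume that $F_c$ is a field. Let $\mathsf v$ be the volume of its ring of integers, $q_c$ the order of its residue field, and $\mathsf a$ the conductor exponent of $\eta_c$. The maximal order of $E\otimes F_c$ has volume $\mathsf v^2q_c^{-\mathsf a/2}$, and $|\epsilon(0,\eta_c,\psi_{F_c})|=\mathsf v^{-1}q_c^{\mathsf a/2}$. So the ratio of the volumes of the two unit groups is $\Lambda(c)^{-1}$. The norms of units have index $2^{r(c)}$ in the units of $F_c$, which gives the claim.

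For the second identity, choose cyclic vectors $w_0$ for $\ga$ and $w_0'$ for $\tp\ga$ such that $w_0\ell(\ga)\,\tp w_0'=\Tr_{F_c/F}(\ell)$ for all $\ell$. They identify two copies of $F_n$ with $F_c$ and the standard pairing with the trace pairing, and they preserve the product of the two Haar measures. Moreover $\omega(\ga,w_0)\omega(\tp\ga,w_0')=\eta(\disc c)$. Tate's functional equation and \eqref{eq:root} give
\[
\int_{F_n}\wh\Psi(w)\omega(\ga,w)\,dw=\ep^n\Lambda(c)\,\zeta_{\tp\ga}(\Psi).
\]
Multiply by $h(\tp\ga)$ and integrate over the conjugacy class of $\ga$. Transposition preserves this class and its invariant measure, so we obtain the identity and the convergence.
\end{proof}

\section{From Jacquet--Rallis to Kloosterman integrals}\label{s:Kl}

\begin{Lem}\label{Lem:support}
Let $W$ be a vector-valued function on $G$, right invariant under an open subgroup, such that $W(ug)=\theta(u)^{-1}W(g)$ for $u\in N$. Consider the set of $g$ such that $W(g)\ne0$, the vector $e_ng$ lies in a given compact set, and $|g|_A$ exceeds a given positive number. This set is relatively compact modulo $N$.
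\end{Lem}

\begin{proof}
Write $g=utk$ in the Iwasawa decomposition. In each field factor of $A$, the first condition bounds the ratios $t_i/t_{i+1}$, and the second bounds $t_n$. So all entries of $t$ are bounded. The third condition then bounds their inverses.
\end{proof}

Let $\Phi\in\cS(Y_n)$, and let $a,b$ be diagonal matrices in $G'$. Put
\[
k_\Phi(g)=\int_N\Phi((a\cdot u,b,e_n)g)\theta(u)\,du,\qquad \KK(\Phi;a,b)=\int_Gk_\Phi(g)\chi(g)\,dg .
\]
If $\Phi=\phi\otimes\phi'\otimes\Psi$, then $k_\Phi(g)=\Kl(g\phi,a)\,\phi'((b\cdot g)^{-1})\,\Psi(e_ng)$. By Lemma \ref{Lem:support} and the properness of $u\mapsto b\cdot u$, this has compact support. Hence $k_\Phi\in\cS(G)$ for every $\Phi$.

Put $\check b=w_nb^{-1}w_n$, so that $(b\cdot g)^{-1}=\check b\cdot g^\dagger$. The automorphism $u\mapsto w_n(u^*)^{-1}w_n$ of $N$ preserves the measure and inverts $\theta$. Integrating first over $N$, we find
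\begin{equation}\label{eq:KK}
\KK(\phi\otimes\phi'\otimes\Psi;a,b)=\int_{N\bs G}\Kl(g\phi,a)\,\Kl(g^\dagger\phi',\check b)\,\Psi(e_ng)\chi(g)\,dg .
\end{equation}

\begin{Prop}\label{Prop:KK}
If $\Phi\leftrightarrow\Phi'$ and both functions are supported in $Y_n$, then
\[
\KK(\Phi';a,b)=\ep^{-n(n-1)/2}\prod_{i=1}^n\eta(a_i)^{n-i}\eta(b_i)^{i-1}\cdot\KK(\Phi;a,b).
\]
The product of signs equals $\tau(a)\tau(\check b)\eta(ab)^n$.
\end{Prop}

\begin{proof}
The last assertion is a comparison of exponents modulo $2$. We prove the first by induction on $n$. For $n=1$ we have $\KK(\Phi;a,b)=O(\Phi,(a,b,1))$. Let $n\ge2$, and write $a=\diag(a',a_n)$ and $b=\diag(b',b_n)$.

\emph{Step 1: a slice.} Let $G_0=\GL_{n-1}(A)$, embedded in the upper left corner of $G$. For a column vector $z$, put $u(z)=\left(\begin{smallmatrix}1&z\\&1\end{smallmatrix}\right)$. Define a $G_0$-equivariant map $\iota:Y_{n-1}\to Y_n$ by
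\[
\iota(x,y,v)=\big(\diag(x,a_n)\cdot u(y^{-1}v^*),\ \diag(y,b_n),\ e_n\big).
\]
Consider the closed $G$-stable subset of $Y_n$ defined by $vx^{-1}v^*=a_n^{-1}$ and $vy^{-1}v^*=b_n^{-1}$. The map $(x,y,v)\mapsto(v,b_ny^{-1}v^*)$ sends it to the space of pairs consisting of a row and a column with product $1$. This space is $G_0\bs G$, and $\iota$ is an isomorphism onto the fiber over $(e_n,\tp e_n)$. So the subset is $Y_{n-1}\times^{G_0}G$. Restricting $\Phi$ to it and contracting with the character $\chi$, we obtain
\[
\Phi_\iota(\xi)=\int_G\Phi(\iota(\xi)g)\chi(g)\kappa(g)\,dg,\qquad\Phi_\iota\in\cS(Y_{n-1}).
\]

\emph{Step 2: the recursion.} For either algebra we claim that
\begin{equation}\label{eq:rec}
\KK(\cF\Phi_\iota;a',b')=|b'|\,\KK(\Phi;a,b).
\end{equation}
Since $\cF$ commutes with $G_0$, for $h\in G_0$ we have
\[
k_{\cF\Phi_\iota}(h)=\int_{N_{n-1}}\int_{A_{n-1}}\Phi_\iota((a'\cdot u',b',v)h)\,\psi_A(e_{n-1}b'^{-1}v^*)\,\theta(u')\,|b'|^{-1}dv\,du' .
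\]
Put $z=b'^{-1}v^*$ and $u=u'u(z)$. Then $dv\,du'=|b'|^2du$, the character in the integrand is $\theta(u)$, and $\iota(a'\cdot u',b',v)=(a\cdot u,b,e_n)$. Hence
\[
k_{\cF\Phi_\iota}(h)=|b'|\int_Gk_\Phi(hg)\chi(g)\kappa(g)\,dg .
\]
Integrate against $\chi(h)$. The function $k_\Phi$ has compact support, on which $\int_{G_0}\kappa(hg)\,dh=1$. This gives \eqref{eq:rec}.

\emph{Step 3: matching on the slice.} Let $\xi=(x,y,v)\in Y_{n-1}$ have invariants $c$ and $m_i$. The matrix attached to $\iota(\xi)$ is
\[
\Gamma=\begin{pmatrix}\ga&\ga y^{-1}v^*\\ b_n^{-1}v\ga&b_n^{-1}(m_1+a_n)\end{pmatrix}.
\]
Its characteristic polynomial is
\[
c(t)\Big(t-b_n^{-1}(m_1+a_n)-b_n^{-1}\sum_{i\ge0}m_{i+2}t^{-i-1}\Big).
\]
Also $(v\ga^i,0)\Gamma=(v\ga^{i+1},m_{i+1})$. So for $i\geq1$ the vector $e_n\Gamma^i$ is $b_n^{-1}(v\ga^i,0)$ plus a combination of $e_n$ and of the $(v\ga^j,0)$ with $1\le j<i$. The coefficients are universal polynomials in $a_n$, $b_n^{-1}$ and the moments of $\xi$. It follows that the invariants of $\iota(\xi)$ are functions of those of $\xi$, and that these functions are the same for both algebras. It also follows that
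\[
\det(e_n;e_n\Gamma;\dots;e_n\Gamma^{n-1})=(-b_n)^{1-n}\det\ga\cdot\det(v;v\ga;\dots;v\ga^{n-2}).
\]
Thus $\iota(\xi)$ is regular if $\xi$ is, and in the split case $\omega(\iota(\xi))=\eta(-b_n)^{n-1}\eta(\ga)\omega(\xi)$. Since contraction preserves twisted orbital integrals, we get
\[
\eta(-b_n)^{n-1}\eta(x)\eta(y)\,\Phi_\iota\leftrightarrow\Phi'_\iota .
\]
Apply Corollary \ref{Cor:fourier} in rank $n-1$ and use $\ep\,\eta(-1)=\ep^{-1}$. This gives
\[
\ep^{1-n}\eta(b_n)^{n-1}\eta(x)\,\cF\Phi_\iota\leftrightarrow\cF\Phi'_\iota .
\]
In the integral defining $\KK(\,\cdot\,;a',b')$ for $A=E$, we have $\eta(x)=\eta(a_1\cdots a_{n-1})$. The induction hypothesis and \eqref{eq:rec} now give the proposition.
\end{proof}

\section{Density of mirabolic orbital integrals}\label{s:density}

In this section $\eta$ is any character of $F^\times$ with $\eta^2=1$; the trivial character is needed for the induction. Let $G'$ act on $\cS(\fg\times F_n)$ by
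\[
(g\star f)(\ga,w)=\eta(g)|g|\,f(g^{-1}\ga g,wg),
\]
and let $M=M(F,n,\eta)$ be the space of coinvariants. The functionals $\Av(\cdot,c)$ factor through $M$.

Let $\fc$ be the space of monic polynomials of degree $n$, and let $\fg_c$ be the fiber of $\fg$ over $c\in\fc$. As a non-degenerate $\cS(\fc)$-module, $M$ is the space of compactly supported sections of a sheaf on $\fc$. Its stalk $M_c$ is the space of coinvariants of $\cS(\fg_c\times F_n)$ \cite[\S1]{Ber}. For separable $c$, contraction identifies the dual of $M_c$ with the space of distributions on $F_c$ that transform by a given character of $F_c^\times$. This space is a line \cite{Weil}, so it is spanned by $\Av(\cdot,c)$.

Let $\cI\subset M$ be the common kernel of the $\Av(\cdot,c)$. Equivalently, $\cI$ consists of the sections that vanish at every separable $c$.

\begin{Thm}\label{Thm:density}
We have $\cI=0$.
\end{Thm}

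\subsection{The Fourier transform}
\begin{Lem}\label{Lem:stable}
The Fourier transform $f\mapsto\wh f$ in the variable $\ga$ preserves $\cI$.
\end{Lem}

\begin{proof}
By \cite[Theorem 1.1]{HC}, the Fourier transform of an orbital integral on a reductive $p$-adic Lie algebra is a locally integrable function, locally constant on the regular semisimple set. If $\eta=1$, then $\Av(f,c)$ is the ordinary orbital integral of $\int f(\cdot,w)\,dw$, and the lemma follows from the Weyl integration formula.

Now let $\eta$ belong to the field $E$, and fix a separable $c_0$. For $\varphi\in\cS(H\times X)$ put $D(\varphi)=\Av(\nu\wh\varphi,c_0)$. By Theorem \ref{Thm:JR}(2) and \eqref{eq:av},
\begin{equation}\label{eq:D}
\Phi\leftrightarrow\Phi'\quad\Longrightarrow\quad D(\Phi_!)=\Av(\wh{\Phi'_!},c_0).
\end{equation}
For fixed $y$, the space $H$ is isomorphic to the Lie algebra of the unitary group of $y$. Harish-Chandra's theorem and the Weyl integration formula therefore give an invariant locally constant function $\Theta$, defined over the separable locus, such that
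\[
D(\varphi)=\int_{\fc}\ \sum_{(x,y)\text{ over }c}\Theta(x,y)\int_{T\bs G}\varphi((x,y)g)\,dg\,dc\qquad\text{for all }\varphi .
\]

We claim that $\Theta$ depends only on $c$. Take two orbits over one separable polynomial. The map to $\fc$ is submersive along them, so they extend to two families of orbits over a small compact open set $C$ of separable polynomials. We may assume that $\Theta$ is constant on each family. Choose $\varphi$ supported over $C$ with orbital integrals $1$ on the first family, $-1$ on the second, and $0$ elsewhere. Write $\varphi=\Phi_!$ with $\Phi\leftrightarrow\Phi'$, both supported over $C$. By \eqref{eq:av}, all stalks of $\Phi'_!$ vanish, so $\Phi'_!=0$ in $M$. Then \eqref{eq:D} gives $D(\varphi)=0$, which proves the claim.

Thus $D(\varphi)=\int\Theta(c)\Av(\varphi,c)\,dc$. Given $f$ representing an element of $\cI$, write $f=\Phi'_!$ and choose $\Phi\leftrightarrow\Phi'$. Then $\Av(\Phi_!,\cdot)=0$, so $\Av(\wh f,c_0)=D(\Phi_!)=0$.
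\end{proof}

\subsection{The nilpotent cone}
Let $\mathcal N\subset\fg$ be the nilpotent cone, and put $(df)(\ga,w)=f(\vp\ga,w)$.

\begin{Lem}\label{Lem:nilp}
Every eigenvalue of $d$ on the coinvariants of $\cS(\mathcal N\times F_n)$ has absolute value at most $q^{(n^2-n)/2}$.
\end{Lem}

\begin{proof}
Let $(e,w)\in\mathcal N\times F_n$, and let $Z_e\subset G'$ and $\mathfrak z_e\subset\fg$ be the centralizers of $e$. Choose a Jordan basis $\{v_ie^j\}$ of $F_n$. The subspace $V=w\mathfrak z_e$ is stable under $e$ and under the projections to the Jordan blocks. Hence it is spanned by the $v_ie^j$ with $j\ge k_i$, for certain integers $k_i\ge0$. Both $w$ and $\sum_i v_ie^{k_i}$ generate $V$ over $\mathfrak z_e$. Their $Z_e$-orbits are therefore open and dense in $V$, and so coincide. We may thus assume $w=\sum_iv_ie^{k_i}$. In particular $G'$ has finitely many orbits on $\mathcal N\times F_n$.

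Define $h\in G'$ by $v_ie^jh=\vp^{\,j-k_i}v_ie^j$. Then
\[
h^{-1}eh=\vp e,\qquad wh=w,\qquad Vh=V,\qquad|\det(h\mid F_n/V)|\ge1 .
\]
So every orbit is stable under $d$. Filtering by orbits, it suffices to bound the eigenvalue of $d$ on a $\star$-invariant functional $\mu$ on the test functions of the orbit of $(e,w)$.

The group $Z_e$ is unimodular. By \S\ref{ss:contract}, such a functional, if it exists, is a multiple of
\[
\mu(f)=\int_{Z_e\bs G'}\ell(g\star f)\,dg,\qquad \ell(f)=\int_{wZ_e}f(e,w')\beta(w')\,dw' .
\]
Here $dw'$ is a Haar measure on $V$, and $\beta(wg)=\eta(g)|\det(g\mid F_n/V)|$ for $g\in Z_e$. Since $h$ normalizes $Z_e$ and fixes $w$, we have $\beta(w'h)=\beta(w')$. Therefore
\[
\ell(h\star f)=\eta(h)\,|\det(h\mid F_n/V)|\;\ell(df).
\]
Let $2k\le n^2-n$ be the dimension of the orbit of $e$. The homogeneity of nilpotent orbital integrals \cite[\S3]{HC} says that $\int_{Z_e\bs G'}\Xi(hg)\,dg=q^{k}\int_{Z_e\bs G'}\Xi(g)\,dg$. Hence
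\[
\mu(df)=\eta(h)\,|\det(h\mid F_n/V)|^{-1}q^{k}\,\mu(f),
\]
and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:density}}
We use induction on $n$, for all $F$ and $\eta$ at once. For $n=1$ every polynomial is separable. Let $n\ge2$.

Suppose that $c$ is not of the form $(t-a)^n$, and let $\ga_0\in\fg_c$ be semisimple. Its centralizer is $G_0=\prod_i\GL_{n_i}(F_i)$, with all $n_i<n$. The space $F_n$ is the sum of the standard representations of the factors. The character $\eta(g)|g|$ restricts on each factor to the analogous character for $\eta_i=\eta\circ\Nm_{F_i/F}$.

Apply Luna's slice theorem, noting that $H^1(F,G_0)$ is trivial. It identifies a compact open neighborhood $C$ of $c$ with a neighborhood $C_0$ of the image of $\ga_0$ in the adjoint quotient of $\fg_0=\mathrm{Lie}(G_0)$. The separable points correspond, and $\fg|_C=\fg_0|_{C_0}\times^{G_0}G'$. Contraction gives
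\[
\bfun_C\,M\simeq\bfun_{C_0}\bigotimes_iM(F_i,n_i,\eta_i).
\]
By induction, each factor embeds in the product of its separable stalks. The same then holds for the tensor product. Hence every element of $\cI$ vanishes at $c$.

Write $\fg=F\oplus\mathfrak{sl}_n$. Since $\omega(\ga+a,w)=\omega(\ga,w)$ for $a\in F$, we have $\cI=\cS(F)\otimes\cI_0$, where $\cI_0$ is the analogue of $\cI$ for $\mathfrak{sl}_n$. By the preceding paragraph, restriction embeds $\cI_0$ in the coinvariants of $\cS(\mathcal N\times F_n)$. So multiplication by $\psi(a\Tr\ga^2)$ is the identity on $\cI_0$ for every $a\in F$. By Lemma \ref{Lem:stable}, $\cI_0$ is also stable under the Fourier transform on $\mathfrak{sl}_n$.

The metaplectic cover of $\mathrm{SL}_2(F)$ therefore acts on $\cI_0$, through the Weil representation of the quadratic space $\mathfrak{sl}_n$. The upper unipotent subgroup acts trivially, and so do its conjugates. These generate a subgroup that maps onto $\mathrm{SL}_2(F)$, so some lift of $\diag(\vp,\vp^{-1})$ acts trivially. Such a lift acts by $q^{-(n^2-1)/2}d$, up to a scalar of absolute value one. Thus $d$ acts on $\cI_0$ by a scalar of absolute value $q^{(n^2-1)/2}>q^{(n^2-n)/2}$. By Lemma \ref{Lem:nilp}, $\cI_0=0$.\qed

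\part{Proof of Theorems \ref{Thm:formula} and \ref{Thm:iff}}

\section{Comparison of relative characters}\label{s:char}

We return to $\eta=\eta_{E/F}$. For tempered $\pi$ put
\[
I^\flat_\pi(h\otimes\Psi)=\sum_W\int_{N'\bs G'}(\pi(h)W)(g)\ov{W(g)}\,\Psi(e_ng)\eta(g)|g|\,dg ,
\]
so that $I_\pi(f)=I_\pi^\flat(f^\flat)$. For a suitable basis the sum is finite. The integrals are Rankin--Selberg integrals of tempered representations at $s=1$, so they converge absolutely \cite{JPSS}. A change of basis shows that $I^\flat_\pi$ is $\star$-invariant. We write $\eta^n\cdot f$ for the product of a function $f$ with $\eta(\ga)^n$.

\begin{Prop}\label{Prop:char}
If $\Phi\leftrightarrow\Phi'$ and both functions are supported in $Y_n$, then for all tempered $\pi$
\[
I^\flat_\pi(\eta^n\cdot\Phi'_!)=\ep^{-n(n-1)/2}J_\pi(\Phi_!).
\]
\end{Prop}

\begin{proof}
Let $\cK_A$ be the space of functions $\Kl(\phi)=\Kl(\phi,\cdot)$ with $\phi\in\cS(X)$. By Theorem \ref{Thm:FLO}, $B_\pi$ factors through $\cK_A$. Multiplication by $\tau$ is an isomorphism $\cK_E\simeq\cK_{F\times F}$ that identifies the two functionals $B_\pi$.

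Let $\bfun^{(m)}$ be the characteristic function of $\{x\in X:|x|=q^{-m}\}$. For either algebra and for $\Phi=\phi\otimes\phi'\otimes\Psi$, consider
\[
\int_{N\bs G}\Kl(g\phi)\otimes\Kl(\bfun^{(m)}\cdot g^\dagger\phi')\ \Psi(e_ng)\chi(g)\,dg .
\]
The integrand is locally constant, and $|g|_A$ takes finitely many values on its support. By Lemma \ref{Lem:support} the integral is a finite sum, so it lies in $\cK_A\otimes\cK_A$. By \eqref{eq:KK} it is the function $(a,\check b)\mapsto\bfun^{(m)}(\check b)\KK(\Phi;a,b)$. Let $Z_m(\Phi)$ be its image under $B_\pi\otimes B_\pi$, and extend $Z_m$ linearly.

In the split case $\KK(\eta^n\cdot\Phi';a,b)=\eta(ab)^n\KK(\Phi';a,b)$. So for our matching pair, Proposition \ref{Prop:KK} gives
\[
Z_m(\eta^n\cdot\Phi')=\ep^{-n(n-1)/2}Z_m(\Phi)\qquad\text{for all }m.
\]
It remains to show that $Z=\sum_mq^{-m}Z_m$ equals $\Phi\mapsto J_\pi(\Phi_!)$ when $A=E$, and $\Phi\mapsto I^\flat_\pi(\Phi_!)$ in the split case.

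By linearity, take $\Phi=\phi\otimes\phi'\otimes\Psi$ with $|x|$ constant on the support of $\phi'$. Put $\phi''(x)=|x|\phi'(x)$. Then $|x|\,(g^\dagger\phi')(x)=|g|_A(g^\dagger\phi'')(x)$, and hence
\begin{equation}\label{eq:Z}
Z(\Phi)=\int_{N\bs G}W_\phi^\pi(g)\,W^\pi_{\phi''}(g^\dagger)\,\Psi(e_ng)\chi(g)|g|_A\,dg .
\end{equation}
Indeed, this Rankin--Selberg integral converges absolutely, and the sum over $m$ decomposes it according to $|g|_A$.

Suppose that $A=E$. Since $\BC(\pi)$ is Galois invariant, $g\mapsto W^\pi_{\phi''}(g^\dagger)$ lies in the $\theta$-Whittaker model of $\BC(\pi)$. By \eqref{eq:unfold},
\[
Z(\Phi)=J_\pi(\phi\otimes\phi'')\int\Psi=J_\pi(\Phi_!).
\]

Suppose that $A=F\times F$ and $\Psi=\Psi^{(1)}\otimes\Psi^{(2)}$. Put $\wt W(g)=W(w_n\,\tp g^{-1})$. The definition of $B_\pi$ gives, for $g=(g_1,g_2)$,
\[
W^\pi_\phi(g)=\sum_W\ov{W(g_1)}\ \wt{\pi(\phi)W}(g_2),\qquad
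W^\pi_{\phi''}(g^\dagger)=\sum_{W'}(\pi(\phi'')W')(g_1)\ \ov{\wt{W'}(g_2)} .
\]
The map $W\mapsto\ov{\wt W}$ is an antilinear involution of the Whittaker model of $\pi$. By the uniqueness of invariant inner products it multiplies norms by a constant, and this constant must be $1$. So by \eqref{eq:unfold}, the integral over $g_2$ in \eqref{eq:Z} equals $\langle\pi(\phi)W,W'\rangle\int\Psi^{(2)}$. Summing over $W'$, we get
\[
Z(\Phi)=I_\pi^\flat\big((\phi''*\phi)\otimes\Psi^{(1)}\big)\int\Psi^{(2)}=I_\pi^\flat(\Phi_!).\qedhere
\]
\end{proof}

\section{The spectral expansion of mirabolic orbital integrals}\label{s:expansion}

\begin{Prop}\label{Prop:expansion}
Let $f\in\cS(G'\times F_n)$. The function
\[
h_f(\ga)=\int I^\flat_\pi(f)\,\langle\pi(\ga^{-1})W^\circ_\pi,W^\circ_\pi\rangle\,d\pi
\]
lies in $\cC(G')$. If $\delta\in\cS(F_n)$ has integral $1$ and is supported sufficiently close to $e_n$, then $\Av(f,c)=\Av(h_f\otimes\delta,c)$ for all separable $c$ with $c(0)\ne0$.
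\end{Prop}

We first work on one component of the tempered dual. It consists of the irreducible representations $\pi_z=\sigma_1z_1\times\dots\times\sigma_lz_l$. Here the $\sigma_i$ are fixed square-integrable representations, and $z$ runs over the compact torus $\cT$ of unitary unramified characters of a Levi subgroup. Let $R$ be the ring of Laurent polynomials on $\cT$. Let $V$ and $V^\vee$ be the smooth $R[G']$-modules of polynomial sections of the families $\pi_z$ and $\pi_z^\vee$. Put
\[
\cV=V\otimes_RV^\vee\otimes\cS(F_n),
\]
where $g\in G'$ acts on the last factor by $\Psi\mapsto\eta(g)|g|\Psi(\,\cdot\,g)$. We regard $\pi_z\otimes\pi_z^\vee$ as a space of finite rank operators, and we let $\mathrm{pr}_z$ be the orthogonal projection onto $W^\circ_{\pi_z}$.

\begin{Lem}\label{Lem:cyclic}
There are $v^\circ\in V\otimes_RV^\vee$, an element $Q\in R$ without zeros on $\cT$, and a compact open subgroup $K_1\subset\ker(\eta\circ\det)$ with the following properties.
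\begin{enumerate}
\item For all $z\in\cT$, the operator $v^\circ_z$ is a non-zero multiple of $\mathrm{pr}_z$, and $K_1$ fixes $W^\circ_{\pi_z}$.
\item If $\delta$ has integral $1$ and support in $e_nK_1$, then $Q\cdot\cV_{G'}\subset R\,(v^\circ\otimes\delta)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Put $U=V\otimes_RV^\vee\otimes\eta$. Evaluation at $0\in F_n$ defines a quotient of $\cV$ on which the central element $\vp$ acts by $\eta(\vp)^nq^{-n}\neq1$. This quotient has no coinvariants. Hence $\cV_{G'}$ is a quotient of the coinvariants of the part supported on $F_n-\{0\}=P'\bs G'$. By Frobenius reciprocity, the map
\[
u\otimes\Psi\longmapsto\int\Psi(w)\,g_wu\,dw,\qquad e_ng_w=w,
\]
identifies the latter space with $U_{P'}$. It sends $u\otimes\delta$ to $u$ if $K_1$ fixes $u$.

We now use the theory of derivatives \cite[\S\S3--4]{BZ}. It is functorial, so it applies to $R$-modules. The restriction of $V$ to $P'$ has a filtration with graded pieces $(\Phi^+)^{k-1}\Psi^+V^{(k)}$, $1\le k\le n$, in the notation of \cite{BZ}. The same holds for $V^\vee$, for which we use $\psi^{-1}$. Thus $U$ has a filtration with pieces indexed by pairs $(k,k')$. By \cite[Proposition 3.7]{BZ}, the $P'$-coinvariants of such a piece vanish if $k\ne k'$. For $k=k'$ they are
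\begin{equation}\label{eq:piece}
\big(V^{(k)}\otimes_R(V^\vee)^{(k)}\otimes\eta|\det|\big)_{\GL_{n-k}(F)} .
\end{equation}

By the Leibniz rule, $V^{(k)}$ has a finite filtration whose pieces are the families induced from derivatives of the $\sigma_iz_i$. A non-zero derivative of a unitary square-integrable representation is irreducible, with non-negative central exponent \cite[9.6]{Zel}. So for $k<n$, the central element $\vp\in\GL_{n-k}(F)$ acts on each piece by an element of $R$ of absolute value at most $1$ on $\cT$. The same is true for $V^\vee$. On the pieces of the tensor product in \eqref{eq:piece} it therefore acts by elements $\alpha\in R$ with $|\alpha|\le q^{k-n}<1$ on $\cT$. The element $1-\alpha$ kills the coinvariants of the corresponding piece.

Let $Q$ be the product of all these elements $1-\alpha$. Since taking coinvariants is right exact, $Q\cdot U_{P'}$ lies in the image of the bottom piece $k=k'=n$. The Leibniz rule also gives $V^{(n)}\simeq(V^\vee)^{(n)}\simeq R$, so this piece is
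\[
R\otimes\mathrm{ind}_{N'}^{P'}\theta\otimes\mathrm{ind}_{N'}^{P'}\theta^{-1}\otimes\eta .
\]
Its coinvariants are identified with $R$ by $W_1\otimes W_2\mapsto\int_{N'\bs P'}W_1W_2\,\eta$. They are therefore generated by $v^\circ=(1\otimes W^\circ)\otimes(1\otimes\ov{W^\circ})$.

A generator of $V^{(n)}$ specializes to a generator of $\pi_z^{(n)}$. Hence $1\otimes W^\circ\in V$ specializes to a non-zero multiple of $W^\circ_{\pi_z}$. In the same way $1\otimes\ov{W^\circ}\in V^\vee$ specializes to a non-zero multiple of $\langle\,\cdot\,,W^\circ_{\pi_z}\rangle$. We take for $K_1$ a small subgroup fixing these two elements of $V$ and $V^\vee$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:expansion}]
Put $\cV^\infty=C^\infty(\cT)\otimes_R\cV$. The Plancherel measure on our component is the image of a smooth density $d\pi_z$ on $\cT$. By Harish-Chandra's theorem on wave packets \cite[\S VI.3]{Wal}, the formula
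\[
\mathcal P(v)(\ga,w)=\int_\cT\Tr\big(\pi_z(\ga^{-1})v_z(w)\big)\,d\pi_z
\]
defines a map $\mathcal P:\cV^\infty\to\cC(G')\otimes\cS(F_n)$. It is equivariant for the action $\star$ on the target.

Define $v\in\cV$ by $v_z(w)=\pi_z(f(\cdot,w))$. This element vanishes for all but finitely many components. By the Plancherel formula \cite[\S VIII.1]{Wal}, $f$ is the sum of the functions $\mathcal P(v)$ over the components. By Lemma \ref{Lem:cyclic}, and since $Q$ is invertible in $C^\infty(\cT)$, we can write
\[
v=\beta\,v^\circ\otimes\delta+\sum_i(g_iv_i-v_i),\qquad\beta\in C^\infty(\cT),\quad g_i\in G',\quad v_i\in\cV^\infty,
\]
with a finite sum. Write $\beta(z)v^\circ_z=\beta_1(z)\,\mathrm{pr}_z$.

Replacing $\pi(h)$ by an arbitrary element of $\pi_z\otimes\pi_z^\vee$ in the definition of $I^\flat_{\pi_z}$, we obtain an invariant functional on the fiber of $\cV$ at $z$. Its value on $v_z$ is $I^\flat_{\pi_z}(f)$. By \eqref{eq:unfold} and Lemma \ref{Lem:cyclic}(1), its value on $\mathrm{pr}_z\otimes\delta$ is $\int_{N'\bs P'}|W^\circ|^2\eta=1$. Hence $\beta_1(z)=I^\flat_{\pi_z}(f)$.

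So the sum over the components of $\mathcal P(\beta v^\circ\otimes\delta)$ is $h_f\otimes\delta$, and in particular $h_f\in\cC(G')$. Moreover, $f-h_f\otimes\delta$ is a finite sum of functions $g\star f_1-f_1$ with $f_1\in\cC(G')\otimes\cS(F_n)$. The functional $\Av(\cdot,c)$ converges on this space and is $\star$-invariant, so it kills the difference.
\end{proof}

\section{The proofs of the main results}\label{s:proof}

\begin{Lem}\label{Lem:good}
Every $\varphi\in\cS(X\times X)$ has a transfer $f_\varphi\in\cS(G'\times F_n)$ such that $I_\pi(f_\varphi)=\ep_nJ_\pi(\varphi)$ for all tempered $\pi$.
\end{Lem}

\begin{proof}
Write $\varphi=\Phi_!$ with $\Phi\in\cS(Y_n)$, and choose $\Phi'\leftrightarrow\Phi$. After multiplying by a cutoff function of $\det\ga$, we may assume that $\Phi'$ is supported in $Y_n$. Define $f_\varphi$ by $f_\varphi^\flat=\ep^n\,\eta^n\cdot\Phi'_!$. By Lemma \ref{Lem:normalize} and \eqref{eq:av},
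\[
\Lambda(c)\Orb(f_\varphi,c)=\Av(\Phi'_!,c)=\Av(\varphi,c)=2^{-r(c)}\Lambda(c)\,\SO(\varphi,c).
\]
By Proposition \ref{Prop:char}, $I_\pi(f_\varphi)=\ep^{\,n-n(n-1)/2}J_\pi(\varphi)=\ep_nJ_\pi(\varphi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:formula}]
Let $\varphi=\phi\otimes\phi'$, and apply Proposition \ref{Prop:expansion} to $f_\varphi^\flat$. By Lemma \ref{Lem:good}, the resulting function $h_{f_\varphi^\flat}$ is $\tp\Hir(\phi,\phi')$. Hence $\Hir(\phi,\phi')\in\cC(G')$. The function $\wh{\Psi}_j$ has integral $\Psi_j(0)=1$, and its support shrinks to $e_n$ as $j\to\infty$. So for large $j$ and all $c$,
\[
\Av(f_\varphi^\flat,c)=\Av\big((\Hir(\phi,\phi')\otimes\Psi_j)^\flat,c\big).
\]
By Lemma \ref{Lem:normalize}, the function $\Hir(\phi,\phi')\otimes\Psi_j$ has the same mirabolic orbital integrals as the transfer $f_\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:iff}]
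Put $f_0=(f-f_\varphi)^\flat$. By Lemmas \ref{Lem:normalize} and \ref{Lem:good}, we must show that $\Av(f_0,\cdot)=0$ if and only if $I^\flat_\pi(f_0)=0$ for all tempered $\pi$.

The second condition implies the first by Proposition \ref{Prop:expansion}. Assume the first. By Theorem \ref{Thm:density}, $f_0=\sum_i(g_i\star f_i-f_i)$ with $f_i\in\cS(\fg\times F_n)$. Multiplying by a cutoff function of $\det\ga$, we may take the $f_i$ in $\cS(G'\times F_n)$. Since $I^\flat_\pi$ is $\star$-invariant, it kills $f_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:center}]
By equivariance, $W^\pi_{z\phi}=z_F(\pi)W^\pi_\phi$. Hence passing from $\phi\otimes\phi'$ to $z\phi\otimes z'\phi'$ multiplies $J_\pi$ by $(zz')_F(\pi)$. The representation $g\mapsto\pi(\tp g^{-1})$ is isomorphic to $\pi^\vee$, and this isomorphism identifies $\pi(\tp h)$ with the transpose of $\pi(h)$. So convolution with $(zz')_F$ multiplies $I_\pi$ by the same scalar. Now apply Theorem \ref{Thm:iff} in both directions.
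\end{proof}

\section{The spherical case}\label{s:spherical}

Let $E/F$ be unramified, with $p$ arbitrary, and let $\psi$ have conductor $\calo_F$. Then $\ep=1$ and $r(c)=0$. For either algebra put $K=\GL_n(\calo_A)$. The $K$-orbits on $X$ are represented by the matrices $\vp^\lambda$ with $\lambda_1\ge\dots\ge\lambda_n$. Let $\bfun_\lambda$ be their characteristic functions.

In the split case, the Satake transform of $\bfun_\lambda$ is $q^{\langle\lambda,\rho\rangle}P_\lambda(Z;q^{-1})$, where $P_\lambda$ is the Hall--Littlewood polynomial \cite{Mac}. The Hironaka transform, normalized as in \cite{Off,LXZ}, is given by
\begin{equation}\label{eq:hir}
\Sat(\Hir(\bfun_\lambda))=(-1)^{\sum_i(n+1-i)\lambda_i}\,q^{\langle\lambda,\rho\rangle}P_\lambda(Z;-q^{-1}).
\end{equation}
See \cite[\S2]{MW} for the comparison of sign conventions. We use this formula for all $p$.

\begin{Lem}\label{Lem:offen}
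For $K$-invariant $\phi\in\cS(X)$, the functions $\phi$ and $\Hir(\phi)$ are Jacquet--Ye transfers.
\end{Lem}

For odd $p$ this is Offen's theorem \cite[Theorem 10.1]{Off}, of which Mao and Wan gave a local proof \cite{MW}. We give an argument that also covers $p=2$. It uses three results of Beuzart-Plessis \cite{BP22}:
\begin{enumerate}
\item[(a)] for $h\in\cS(G')$, the number $B_\pi(h)$ is a regular function of the cuspidal support of $\pi$ (the scalar Whittaker Paley--Wiener theorem);
\item[(b)] if $B_\pi(h)=0$ for all tempered $\pi$, then $\Kl(h,\cdot)=0$ (by the local Kuznetsov trace formula);
\item[(c)] the $L^2$ inner product of $\phi_1,\phi_2\in\cS(X)$ is a constant multiple of $\int\langle W^\pi_{\phi_1},W^\pi_{\phi_2}\rangle\,d\pi$ (the Plancherel formula for $X$).
\end{enumerate}

\begin{proof}
Put $a_\mu=\diag(\vp^{\mu_n},\dots,\vp^{\mu_1})$ for dominant $\mu$. For either algebra,
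\begin{equation}\label{eq:tri}
\Kl(\bfun_\lambda,a_\mu)=0\ \text{ unless }\mu\le\lambda,\qquad\Kl(\bfun_\lambda,a_\lambda)=1 .
\end{equation}
Indeed, on the support of $\bfun_\lambda$ every $i\times i$ minor is divisible by $\vp^{\lambda_n+\dots+\lambda_{n-i+1}}$. The minors formed from the first $i$ rows of $a_\mu\cdot u$ are $\vp^{\mu_n+\dots+\mu_{n-i+1}}$ times those of $u$. Together with the determinant this forces $\mu\le\lambda$, and for $\mu=\lambda$ it forces $u$ to be integral.

Next we treat the unit. By Theorem \ref{Thm:JR}(3), restricted to $|\ga|=1$, the functions
\[
\Phi^\circ=\vol(K)^{-1}\,\bfun_0\otimes\bfun_0\otimes\bfun_{\calo_{A,n}}
\]
for the two algebras match. For $a=1$, the integrand of \eqref{eq:KK} is supported in $NK$, by the proof of Lemma \ref{Lem:support}. Hence $\KK(\Phi^\circ;1,b)=\Kl(\bfun_0,\check b)$, which vanishes unless $|b|=1$. By Proposition \ref{Prop:KK}, the two functions $\bfun_0$ are Jacquet--Ye transfers.

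Now let $\phi$ be $K$-invariant. Then $W^\pi_\phi$ is spherical, so it vanishes unless $\pi$ is unramified. The normalized spherical Whittaker function of a tempered unramified representation $\Pi$ has square norm a constant multiple of $L(1,\Pi\times\Pi^\vee)$. So if $\pi$ has Satake parameter $Z$, then $B_\pi(\bfun_0)$ is a non-zero constant multiple of
\[
\prod_{i\ne j}(1-q^{-1}Z_i/Z_j).
\]
By (a), $B_\pi(\phi)$ is a symmetric Laurent polynomial in $Z$ on the unramified Bernstein component. It vanishes at the tempered representations with one Steinberg factor of size $2$, whose cuspidal supports are Zariski dense in the hypersurface $Z_1=qZ_2$. It is therefore divisible by this product. Thus there is a spherical function $\mathrm h(\phi)$ on $G'$ with $B_\pi(\mathrm h(\phi))=B_\pi(\phi)$ for all tempered $\pi$. By (b), it is a Jacquet--Ye transfer of $\phi$.

By \eqref{eq:tri}, $\mathrm h(\bfun_\lambda)$ equals $\tau(a_\lambda)\bfun_\lambda$ plus a combination of the $\bfun_\mu$ with $\mu<\lambda$. By (c) and Macdonald's formula for the spherical Plancherel measure, the polynomials $\Sat(\mathrm h(\bfun_\lambda))$ are orthogonal on the compact torus for the weight
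\[
\frac{L(1,\pi\times\pi^\vee\eta)}{L(1,\pi\times\pi^\vee)}\prod_{i\ne j}\frac{1-Z_i/Z_j}{1-q^{-1}Z_i/Z_j}
=\mathrm{const}\cdot\prod_{i\ne j}\frac{1-Z_i/Z_j}{1+q^{-1}Z_i/Z_j}.
\]
Triangularity and this orthogonality characterize the polynomials $P_\lambda(Z;-q^{-1})$ up to scalars \cite[Chapters III and VI]{Mac}. Comparing leading terms, we get
\[
\Sat(\mathrm h(\bfun_\lambda))=\tau(a_\lambda)\,q^{\langle\lambda,\rho\rangle}P_\lambda(Z;-q^{-1}).
\]
Since $\tau(a_\lambda)$ is the sign in \eqref{eq:hir}, we conclude that $\mathrm h=\Hir$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:spherical}]
Let $h=\Hir(\phi)*\Hir(\phi')$, the convolution having unit $\bfun_0$. In terms of the measures of \S\ref{ss:measures}, the claim is that
\[
f=\frac{h\otimes\bfun_{\calo_{F,n}}}{\vol(\GL_n(\calo_F))}\quad\text{is a transfer of}\quad\varphi=\frac{\phi\otimes\phi'}{\vol(\GL_n(\calo_E))}.
\]
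By Theorem \ref{Thm:iff}, it suffices to check that $I_\pi(f)=J_\pi(\varphi)$. Both sides vanish unless $\pi$ is unramified.

For $\phi=\phi'=\bfun_0$, the functions $\varphi$ and $f=f^\flat$ are the images $\Phi^\circ_!$ of the two functions $\Phi^\circ$. The equality is then Proposition \ref{Prop:char}. In general, Lemma \ref{Lem:offen} gives $W^\pi_\phi=\Sat(\Hir(\phi))(Z)\,W^\pi_{\bfun_0}$, because both sides are spherical and have the same value at $1$. Thus $I_\pi(f)$ and $J_\pi(\varphi)$ are both $\Sat(h)(Z)$ times their values for $\phi=\phi'=\bfun_0$.
\end{proof}

\end{document}
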